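\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{langer}{Langer's Inequality}
\newtheorem*{sw}{Siegel--Walfisz Theorem}
\newtheorem*{again}{Theorem}

\DeclareMathOperator{\cl}{cl}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Average plane-size is less than nine]{Average plane-size is less than nine in complex-representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Hirzebruch's inequality, the lines of a simple, rank-$3$, complex-representable matroid have fewer than $4$ points on average. Campbell, Geelen, and Kroeker found an analogue for planes, with an unspecified constant. We prove that the planes of a simple complex-representable matroid of rank at least $4$, other than a direct sum of two lines, have fewer than $9$ points on average. The optimal constant is at least $300/47\approx 6.38$. We also show that the corresponding constants for higher-rank flats grow faster than any polynomial: there are simple rank-$r$ matroids, representable over the rationals, with average flat-size $r^{\Omega(\log r/\log\log r)}$. This disproves two conjectures of Geelen.
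\end{abstract}

\maketitle

\section{Introduction}

The lines spanned by a finite non-collinear set of points contain, on average, fewer than $3$ of the points in real space (Melchior~\cite{Melchior}) and fewer than $4$ in complex space (Hirzebruch~\cite{Hirzebruch}). Any such statement for planes needs an exception, because when the points lie on two skew lines, every spanned plane contains one of those lines. Campbell, Geelen, and Kroeker~\cite[Theorem~1.1]{CGK} showed that, with this one exception, average plane-size is bounded. They did not compute their bound. It depends on the constants in theorems of Beck and Do, and the expression that they give for it is at least $720$.

Our main result brings the bound down to the scale of the classical ones. We state it for matroids, with terminology as in~\cite{CGK,Oxley}; in particular, lines and planes are flats of rank $2$ and $3$.

\begin{theorem}\label{main}
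Let $M$ be a simple complex-representable matroid of rank at least $4$ that is not the direct sum of two lines. Then the average plane-size of $M$ is less than $9$.
\end{theorem}

The heart of the proof is a Hirzebruch-type inequality for planes. We write $\cL(M)$ and $\cP(M)$ for the sets of lines and planes of $M$.

\begin{theorem}\label{inequality}
If $M$ is a simple, $n$-element, rank-$4$, complex-representable matroid that cannot be covered by three lines, then
$$\sum_{P\in\cP(M)}(|P|-9)\le -\frac n2.$$
\end{theorem}

Two later papers are closely related. Campbell, Kroeker, and Lund~\cite{CKL} extended the theorem of~\cite{CGK} to hyperplanes in every rank, again with unspecified constants, and Kroeker and Lund~\cite{KL} gave explicit bounds on average line-length in high rank. The proofs in~\cite{CGK,CKL} estimate the number of flats, whereas we apply a rank-$3$ inequality to each single-element contraction and add the results. Purdy and Smith~\cite[Section~3.1]{PS} did this with Melchior's inequality, for real point sets with no three points collinear. The difficulty in general lies with long lines, and we deal with them by using a modified form of an inequality of Langer~\cite{Langer}.

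For higher-rank flats, it is proved in~\cite[Theorems~1.2 and~1.3]{CGK} that the average flat-size of a simple rank-$r$ complex-representable matroid is bounded in terms of $r$, and that the average size of its rank-$k$ flats is bounded in terms of $k$ when $r\ge 2k-1$. The values $4$ and $9$ suggest quadratic growth, and so do Dowling geometries. In fact, no polynomial suffices in either theorem.

\begin{theorem}\label{allflats}
There is a constant $\gamma>0$ such that, for each sufficiently large integer $r$, there are arbitrarily large simple, rank-$r$, $\bQ$-representable matroids with average flat-size at least $r^{\gamma\log r/\log\log r}$.
\end{theorem}

\begin{theorem}\label{kflats}
There is a constant $\gamma'>0$ such that, for each sufficiently large integer $k$, there is a simple $\bQ$-representable matroid of rank at least $2k$ whose rank-$k$ flats have average size at least $k^{\gamma'\log k/\log\log k}$.
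\end{theorem}

Logarithms are natural unless a base is shown. The only substantial results that we quote are Langer's Inequality and the Siegel--Walfisz Theorem.

\section{Speculation}

We do not know whether $9$ is optimal. Deleting the joints from the rank-$4$ Dowling geometry over $\bZ_8$ leaves a matroid with average plane-size $300/47$ (see Appendix~\ref{dowling}), so Theorem~\ref{main} is within a factor of $1.41$ of the truth. Our key estimate, Lemma~\ref{planeweight}, holds with equality for every plane isomorphic to the ternary affine plane, which has nine points. The asymptotic bound of $6+o(1)$ proposed in~\cite[Conjecture~2.2]{CGK} remains open.

\begin{question}
Does Theorem~\ref{main} remain true with $7$ in place of $9$?
\end{question}

Geelen~\cite[Conjecture~2.3]{CGK} conjectured that, for fixed $r$, the average flat-size of a simple rank-$r$ complex-representable matroid is at most $\binom r2+o(1)$ as the number of elements grows. He also made the stronger conjecture~\cite[Conjecture~2.4]{CGK} that $|F|/\binom{r(F)+1}{2}$ has average at most $1+o(1)$. Theorem~\ref{allflats} refutes both for all large $r$. It also gives a negative answer to~\cite[Question~2.5]{CGK}, which asks for a linear bound over the reals.

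We prove no new upper bound for flats of rank greater than $3$, and the correct order of growth is unclear.

\begin{question}
Is the average flat-size of a simple rank-$r$ complex-representable matroid at most $r^{O(\log r)}$?
\end{question}

\section{Weighting the lines}

The following result is~\cite[Proposition~11.3.1]{Langer}, in the dual form given by de Zeeuw~\cite[Theorem~1.1]{DeZeeuw}. De Borbon and Panov~\cite[Corollary~4.1]{dBP} have recently proved it using linear algebra.

\begin{langer}
Let $N$ be a simple, $m$-element, rank-$3$, complex-representable matroid in which no line has more than $\frac23 m$ points. Then
$$\sum_{L\in\cL(N)}|L|\ge \frac{m(m+3)}3 .$$
\end{langer}

When there is a longer line, we use an elementary count instead.

\begin{lemma}\label{longline}
Let $L^*$ be a line of a simple rank-$3$ matroid $N$, let $x=|L^*|$, and let $y=|E(N)\setminus L^*|$. Then
$$\sum_{L\in\cL(N)\setminus\{L^*\}}|L|\ge 2xy-y(y-1).$$
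\end{lemma}

\begin{proof}
For a line $L\ne L^*$, let $i_L=|L\setminus L^*|$ and $\epsilon_L=|L\cap L^*|\in\{0,1\}$. We have
$$|L|\ge 2i_L\epsilon_L-i_L(i_L-1),$$
since the right side is non-positive when $\epsilon_L=0$, and the left side exceeds it by $(i_L-1)^2$ when $\epsilon_L=1$. Counting pairs of points gives $\sum i_L\epsilon_L=xy$ and $\sum i_L(i_L-1)=y(y-1)$, so the result follows by summing.
\end{proof}

Langer's Inequality is equivalent to $\sum_L|L|(|L|-4)\le-4m$, a form due to Bojanowski (see~\cite{DeZeeuw}). By altering the term for a very long line, we obtain an inequality that needs no hypothesis on line-lengths. For integers $d\ge2$ and $c\ge1$, define
$$w(d,c)=\begin{cases} d(d-4)&\text{if } d\le 2c,\\ 4c(d-c)&\text{if } d>2c.\end{cases}$$

\begin{lemma}\label{lineweight}
If $N$ is a simple, $m$-element, rank-$3$, complex-representable matroid, then
$$\sum_{L\in\cL(N)}w(|L|,m-|L|)\le-4.$$
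\end{lemma}

\begin{proof}
We use the identity $\sum_L|L|(|L|-1)=m(m-1)$. If no line has more than $\frac23m$ points, then the sum in question is $m(m-1)-3\sum_L|L|$, which is at most $-4m$ by Langer's Inequality.

Suppose instead that a line $L^*$ has $x>2y$ points, where $y=m-x\ge1$. Any other line has at most $y+1$ points and misses at least $x-1\ge 2y$ points, so its term is $|L|(|L|-4)$. By Lemma~\ref{longline},
\begin{align*}
\sum_{L\ne L^*}|L|(|L|-4)&=2xy+y(y-1)-3\sum_{L\ne L^*}|L|\\
&\le-4y(x-y)-4y.
\end{align*}
The term for $L^*$ is $4y(x-y)$, so the total is at most $-4y$.
\end{proof}

We will need four linear estimates for $w$.

\begin{lemma}\label{tangents}
For integers $d\ge2$ and $c\ge1$,
\begin{itemize}
\item[(a)] $w(d,c)\ge-4$,
\item[(b)] $w(d,c)\ge 3d-12$,
\item[(c)] $w(d,c)\ge 8d-36$ if $c\ge2$, and
\item[(d)] $w(d,c)\ge 12d-64$ if $c\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
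If $d\le 2c$, then the left sides exceed the right sides by $(d-2)^2$, $(d-3)(d-4)$, $(d-6)^2$, and $(d-8)^2$ respectively, all of which are non-negative. If $d>2c$, then $w(d,c)\ge 4j(d-j)$ for each $j\in\{1,\ldots,c\}$. Take $j=1$ for (a) and (b), $j=2$ for (c), and $j=3$ for (d).
\end{proof}

\section{Average plane-size}

Let $P$ be a plane of a simple rank-$4$ matroid $M$ and let $e\in P$. Among the lines of $M$ through $e$, let $d(e,P)$ be the number that lie in $P$ and let $c(e,P)$ be the number that do not. Thus $d(e,P)\ge2$ and $c(e,P)\ge1$. The {\em weight} of $P$ is
$$w(P)=\sum_{e\in P}w\big(d(e,P),c(e,P)\big).$$

\begin{lemma}\label{planeweight}
Let $M$ be a simple, rank-$4$, complex-representable matroid that cannot be covered by three lines. Then $w(P)\ge 8(|P|-9)$ for every plane $P$ of $M$.
\end{lemma}

\begin{proof}
Let $L^*$ be a longest line in $P$, and let $m=|P|$, $x=|L^*|$, and $y=m-x$. By Lemma~\ref{tangents}(b) and double counting,
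\begin{equation}\label{linear}
w(P)\ge 3\sum_{L\in\cL(M|P)}|L|-12m.
\end{equation}
Observe also that $d(e,P)\ge x$ for each $e\in P\setminus L^*$.

\medskip\noindent\textbf{Case 1.} $x\le 2y$.

Langer's Inequality applies to $M|P$, so (\ref{linear}) gives
$$w(P)\ge m(m-9)=8(m-9)+(m-8)(m-9).$$
The last term is non-negative because $m$ is an integer.

\medskip\noindent\textbf{Case 2.} $x>2y$ and $y\ge3$.

By (\ref{linear}), Lemma~\ref{longline}, and the bound $x\ge 2y+1$,
\begin{align*}
w(P)-8(m-9)&\ge 3\big(x+2xy-y(y-1)\big)-20(x+y)+72\\
&=x(6y-17)-3y^2-17y+72\\
&\ge 9(y-2)(y-3)+1>0.
\end{align*}

\medskip\noindent\textbf{Case 3.} $x>2y$ and $y=2$.

Two lines cover $P$. For each $e\in P$, the $c(e,P)$ lines through $e$ that are not in $P$ cover the rest of $M$, so $c(e,P)\ge2$. Apply Lemma~\ref{tangents}(a) to the points of $L^*$ and Lemma~\ref{tangents}(c) to the other two points. As $x\ge5$, we get
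$$w(P)\ge-4x+2(8x-36)\ge 8x-56=8(m-9).$$

\medskip\noindent\textbf{Case 4.} $x>2y$ and $y=1$.

Let $e$ be the point of $P\setminus L^*$. Then $M$ is covered by $L^*$ and $c(e,P)$ lines through $e$, so $c(e,P)\ge3$. By Lemma~\ref{tangents}(a) and~(d),
$$w(P)\ge-4x+(12x-64)=8(m-9),$$
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inequality}]
Fix $e\in E(M)$. The simplification of $M/e$ is a rank-$3$ complex-representable matroid, whose points and lines correspond to the lines and planes of $M$ through $e$. The line corresponding to a plane $P$ contains $d(e,P)$ points and misses $c(e,P)$ points. So, by Lemmas~\ref{planeweight} and~\ref{lineweight},
\[
8\sum_{P\in\cP(M)}(|P|-9)\le\sum_{e\in E(M)}\ \sum_{P\ni e}w\big(d(e,P),c(e,P)\big)\le-4n. \qedhere
\]
\end{proof}

The remaining matroids can be handled without using representability.

\begin{lemma}\label{threelines}
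If a simple rank-$4$ matroid $M$ can be covered by three lines but not by two, then its average plane-size is less than $9$.
\end{lemma}

\begin{proof}
Let $n=|E(M)|$, and let $L_1,L_2,L_3$ be lines covering $M$ with $|L_1|\ge|L_2|\ge|L_3|$. Put $a=|L_1|$ and $b=|L_2|$. We must show that $\sigma=\sum_{P\in\cP(M)}(|P|-3)$ is less than $6|\cP(M)|$.

Choose a point $f\notin L_1\cup L_2$, taking $f$ outside $\cl(L_1\cup L_2)$ if that flat is a plane. In the simplification of $M/f$, the images of $L_1$ and $L_2$ span distinct lines, with at least $a$ and $b$ points respectively. Discard their common point, if there is one. The pairs consisting of one remaining point from each then span distinct further lines. Hence
$$|\cP(M)|\ge(a-1)(b-1)+2.$$

If a line $L$ lies in exactly $p$ planes, then these planes partition the points off $L$. Thus $p\le n-|L|$ and
\begin{align*}
\sum_{P\supseteq L}(|P|-3)&=p(|L|-3)+n-|L|\\
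&\le\max(|L|-2,1)\,(n-|L|).
\end{align*}
Each plane with more than three points contains one of $L_1,L_2,L_3$, and so
$$\sigma\le 2b\max(a-2,1)+2(a+b)\max(b-2,1).$$
If $b=2$, then $\sigma\le 4(a-1)+2(a+2)=6a<6|\cP(M)|$. If $b\ge3$, then our two estimates give
\[
6|\cP(M)|-\sigma\ge 2(a-b)(b-1)+18>0. \qedhere
\]
\end{proof}

We can now deduce the main result.

\begin{again}[Theorem~\ref{main}]
Let $M$ be a simple complex-representable matroid of rank at least $4$ that is not the direct sum of two lines. Then the average plane-size of $M$ is less than $9$.
\end{again}

\begin{proof}
The hypotheses imply that $M$ cannot be covered by two lines. Truncating to rank $4$ preserves complex-representability and does not change the lines or planes, so we may assume that $r(M)=4$. Now either Theorem~\ref{inequality} or Lemma~\ref{threelines} applies.
\end{proof}

\section{Stacking planar sets}

We turn to the lower bounds. Our matroids consist of planar point sets placed in independent planes that share a line at infinity; such sets are known as Cayley configurations. One layer is a grid having a few directions in which its lines are long. The other layers serve to make flats in all remaining directions rare.

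This plan has two precedents. Attaching extra structure so as to suppress the flats through prescribed points appears in~\cite[Figure~1]{CGK} and~\cite[Section~1.1]{CKL}, where each such point costs one unit of rank. Gluing several pieces along a common flat is also the mechanism behind the generalized theta graphs of Sokal~\cite{Sokal} and Larson~\cite{Larson}. For our purposes, the number of suppressed directions has to be superpolynomial in the rank.

Let $Q_0,\ldots,Q_s$ be non-empty finite subsets of $\bQ^2$, not necessarily distinct, and let $e_0,\ldots,e_s$ be the standard basis of $\bQ^{s+1}$. We denote by $M(Q_0,\ldots,Q_s)$ the matroid represented by the vectors $(p,e_i)$ with $p\in Q_i$. It is simple and has rank at most $s+3$.

For a set $F$ of elements, let $F_i=\{p:(p,e_i)\in F\}$, and let $Z(F)$ be the subspace of $\bQ^2$ spanned by all differences of two points in a common $F_i$. For a subspace $Z$ and a finite subset $Q$ of $\bQ^2$, let $\pi_Z(Q)$ be the number of cosets of $Z$ that meet $Q$.

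\begin{lemma}\label{stack}
A set $F$ is a flat of $M(Q_0,\ldots,Q_s)$ if and only if each non-empty $F_i$ is the intersection of $Q_i$ with a coset of $Z(F)$. In particular, for each subspace $Z$ of $\bQ^2$, at most $\prod_{i=0}^s(\pi_Z(Q_i)+1)$ flats $F$ have $Z(F)=Z$.
\end{lemma}

\begin{proof}
Choose a point $p_i$ in each non-empty $F_i$. The linear span of $F$ is generated by $Z(F)\times\{0\}$ and the vectors $(p_i,e_i)$. It therefore contains $(p,e_j)$ if and only if $F_j\ne\emptyset$ and $p-p_j\in Z(F)$.
\end{proof}

A {\em direction} is a $1$-dimensional subspace $Z=\langle z\rangle$ of $\bQ^2$. A finite set $Q$ {\em determines} $Z$ if $\pi_Z(Q)<|Q|$, and {\em suppresses} $Z$ if
$$\pi_Z(Q)+1\le\tfrac34(|Q|+1).$$
A {\em progression of length $N$} is a set of directions of the form
$$\{\langle v\rangle\}\cup\{\langle u+jv\rangle: j=1,\ldots,N\},$$
where $u,v\in\bQ^2$ are linearly independent. A few sets suffice to suppress a whole progression, without determining any direction outside it.

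\begin{lemma}\label{suppress}
For each progression $A$ of length $N\ge1$, there is a collection of at most $2\log_2N+3$ non-empty finite subsets of $\bQ^2$, each determining only directions in $A$, such that every direction in $A$ is suppressed by one of them.
\end{lemma}

\begin{proof}
The set $\{0,v\}$ suppresses $\langle v\rangle$. Let $c_0=\lceil N/2\rceil$ and, for $1\le c\le c_0$, consider the $2c$-point set
$$R_c=\{iv:0\le i<c\}\cup\{u+iv:c\le i<2c\}.$$
It determines only $\langle v\rangle$ and the directions $\langle u+jv\rangle$ with $1\le j\le 2c-1$, all of which are in $A$.

Suppose that $c/2<j\le c$, and let $Z=\langle u+jv\rangle$. The $j$ pairs $\{iv,\,u+(i+j)v\}$ with $c-j\le i<c$ are disjoint subsets of $R_c$, and each lies in a coset of $Z$. So
$$\pi_Z(R_c)+1\le 2c-j+1\le\tfrac12(3c+1)\le\tfrac34(2c+1).$$
Taking $c=\lfloor c_0/2^i\rfloor$ for $0\le i\le\log_2c_0$, we suppress $\langle u+jv\rangle$ for all $j\le c_0$ with at most $\log_2N+1$ sets. The same construction, with $(u+(N+1)v,-v)$ in place of $(u,v)$, handles all $j>c_0$.
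\end{proof}

\section{Covering directions by progressions}

From here on $t$ is a sufficiently large integer, $o(1)$ refers to $t\to\infty$, and
$$\lambda=\sqrt{\log t\,\log\log t},\qquad h=\left\lceil\frac{\log t}{\lambda}\right\rceil .$$
Thus $\log t=e^{o(\lambda)}$ and $(\log t)^h=e^{(1+o(1))\lambda}$. We use the grid
$$S=\{0,\ldots,t-1\}\times\{0,\ldots,t^2-1\},$$
which has the shape of Elekes's example with many point-line incidences~\cite{Elekes}. Call the $t$ directions $\langle(1,a)\rangle$ with $a\in\{1,\ldots,t\}$ {\em rich}, and call the other directions determined by $S$ {\em poor}.

We will cover the poor directions with a few very long progressions that avoid the rich ones. The reason that few suffice is that a random linear form, evaluated at a given vector, has a fair chance of having only small prime factors. This use of random integers with small prime factors is borrowed from factoring algorithms such as Dixon's~\cite{Dixon}. We avoid the rich directions by restricting the primes to a residue class.

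For an integer $q\ge2$, let $D_q$ be the product of the primes $p\le e^{4\lambda}$ with $p\equiv1\pmod q$. Every positive divisor of $D_q$ is congruent to $1$ modulo $q$. The following estimate is proved in Appendix~\ref{divisorproof}.

\begin{lemma}\label{divisors}
If $2\le q\le2\log t$ and $t^3\le x\le t^4$, then $D_q$ has at least $x(\log t)^{-3h}$ divisors in the interval $(x/2,x]$.
\end{lemma}

\begin{lemma}\label{cover}
There is a collection of at most $e^{(3+o(1))\lambda}$ progressions, each of length at most $\exp(e^{(4+o(1))\lambda})$, whose union contains every poor direction and no rich direction.
\end{lemma}

\begin{proof}
Each poor direction is spanned by a vector $(b,a)$ of coprime integers with $0\le b<t$ and $|a|<t^2$. Those with $b\le1$ lie in the two progressions of length $t^2$ given by $v=(0,1)$ and $u\in\{(1,-t^2),(1,t)\}$, and neither progression contains a rich direction. Let $V$ be the set of the vectors with $b\ge2$, so $|V|<2t^3$.

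Let $\alpha,\beta,q,\rho$ be positive integers with $2\le\rho\le q\le2\log t$. For $j\in\bZ$, let $z_j=(j,(D_q-\alpha j)/\beta)$, and define
$$A(\alpha,\beta,q,\rho)=\{\langle(\beta,-\alpha)\rangle\}\cup\{\langle z_{\rho+iq}\rangle:0\le i<tD_q\}.$$
The linear form $\ell(X,Y)=\alpha X+\beta Y$ vanishes at $(\beta,-\alpha)$ and takes the value $D_q$ at every $z_j$. So $u=z_{\rho-q}$ and $v=\frac q\beta(\beta,-\alpha)$ are linearly independent, and $A(\alpha,\beta,q,\rho)$ is a progression of length $tD_q$. This length is within the stated bound, since $\log D_q\le4\lambda e^{4\lambda}$.

\begin{claim}\label{avoid}
No direction in $A(\alpha,\beta,q,\rho)$ is rich.
\end{claim}

\begin{proof}[Proof of claim]
Let $a$ be a positive integer. As $\ell(1,a)>0$, the vector $(1,a)$ is not parallel to $(\beta,-\alpha)$. If it is parallel to $z_j$ with $j>0$, then $z_j=j(1,a)$, and so $D_q=j(\alpha+\beta a)$. Thus $j$ divides $D_q$, which gives $j\equiv1\not\equiv\rho\pmod q$.
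\end{proof}

We say that $(\alpha,\beta)$ {\em catches} a vector $z\in V$ if $\langle z\rangle\in A(\alpha,\beta,q,\rho)$ for some $q$ and $\rho$ as above. Let $\delta=\frac14(\log t)^{-3h}$.

\begin{claim}
For each $(b,a)\in V$, a uniformly random pair $(\alpha,\beta)$ in $\{1,\ldots,2t^3\}\times\{1,\ldots,t\}$ catches $(b,a)$ with probability at least $\delta$.
\end{claim}

\begin{proof}[Proof of claim]
By the Prime Number Theorem, the least common multiple of the positive integers up to $2\log t$ exceeds $t$. Since $1\le b-1<t$, we can therefore choose $q$ with $2\le q\le2\log t$ and $b\not\equiv1\pmod q$. Let $\rho\in\{2,\ldots,q\}$ be congruent to $b$ modulo $q$.

Suppose that $d=\alpha b+\beta a$ is a positive divisor of $D_q$. Then $(D_q/d)(b,a)=z_j$, where $j=bD_q/d$. We have $0<j<tD_q$ and $j\equiv b\equiv\rho\pmod q$, so $(\alpha,\beta)$ catches $(b,a)$.

It remains to count such pairs. Let $x=bt^3$, and let $d$ be a divisor of $D_q$ in $(x/2,x]$. Since $a$ and $b$ are coprime, at least $\lfloor t/b\rfloor\ge t/(2b)$ values $\beta\in\{1,\ldots,t\}$ satisfy $\beta a\equiv d\pmod b$. For each of them we have $|\beta a|<t^3<d\le bt^3$, so $\alpha=(d-\beta a)/b$ belongs to $\{1,\ldots,2t^3\}$. Distinct values of $d$ give distinct pairs. By Lemma~\ref{divisors}, the probability is at least
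\[
bt^3(\log t)^{-3h}\cdot\frac t{2b}\cdot\frac1{2t^4}=\delta. \qedhere
\]
\end{proof}

Now choose $\lceil4\delta^{-1}\log t\rceil$ such pairs independently. A given vector in $V$ escapes all of them with probability at most $t^{-4}$, so some choice catches every vector in $V$. Take all of the progressions $A(\alpha,\beta,q,\rho)$ for these pairs, together with the first two progressions. Their union contains every poor direction and, by Claim~\ref{avoid}, no rich direction. Their number is at most
\[
2+(2\log t)^2\lceil4\delta^{-1}\log t\rceil=e^{(3+o(1))\lambda}. \qedhere
\]
\end{proof}

\section{Large average flat-size}

Theorems~\ref{allflats} and~\ref{kflats} both come from the following construction.

\begin{theorem}\label{construction}
For each sufficiently large integer $t$, there is a simple $\bQ$-representable matroid with rank at most $e^{(11+o(1))\lambda}$ and average flat-size at least $t/5$.
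\end{theorem}

\begin{proof}
Let $\cD$ be the union of the progressions given by Lemma~\ref{cover}, so $\log|\cD|\le e^{(4+o(1))\lambda}$. Apply Lemma~\ref{suppress} to each progression, and let $Q_1,\ldots,Q_s$ list the resulting sets, each repeated $\lceil\log_{4/3}|\cD|\rceil$ times. Then
$$s\le e^{(3+o(1))\lambda}\cdot e^{(4+o(1))\lambda}\cdot e^{(4+o(1))\lambda},$$
so $M=M(S,Q_1,\ldots,Q_s)$ satisfies the bound on the rank.

Let $G=\prod_{i=1}^s(|Q_i|+1)$. The sets $Q_1,\ldots,Q_s$ determine only directions in $\cD$. By our choice of the number of repetitions, each $Z\in\cD$ satisfies
\begin{equation}\label{rare}
\prod_{i=1}^s(\pi_Z(Q_i)+1)\le\frac G{|\cD|}.
\end{equation}

\begin{claim}
$M$ has at most $(4t^3+4)G$ flats.
\end{claim}

\begin{proof}[Proof of claim]
We sort the flats $F$ according to $Z(F)$ and apply Lemma~\ref{stack}. At most $(t^3+1)G$ flats have $Z(F)=\{0\}$, and at most $2^{s+1}\le2G$ have $Z(F)=\bQ^2$.

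If $Z=\langle(1,a)\rangle$ is rich, then $\pi_Z(S)$ is the number of values of $Y-aX$ on $S$, so $\pi_Z(S)+1\le t^2+a(t-1)+1\le2t^2$. Thus the $t$ rich directions account for at most $2t^3G$ flats.

Any other direction that occurs as $Z(F)$ is determined by one of $S,Q_1,\ldots,Q_s$, and so belongs to $\cD$. By (\ref{rare}), these directions together account for at most $(t^3+1)G$ flats.
\end{proof}

\begin{claim}
The sizes of the flats of $M$ sum to at least $t^2(t-1)^2G$.
\end{claim}

\begin{proof}[Proof of claim]
Fix a rich direction $Z=\langle(1,a)\rangle$. Let $F_0$ be the intersection of $S$ with a coset of $Z$, where $|F_0|\ge2$. There are $G$ ways to choose sets $F_i\subseteq Q_i$ with $|F_i|\le1$ for $i=1,\ldots,s$. None of $Q_1,\ldots,Q_s$ determines $Z$, so, by Lemma~\ref{stack}, each choice gives a flat $F$ with $Z(F)=Z$.

Every point $(X,Y)\in S$ with $X<t-1$ and $Y<t^2-t$ lies in such a set $F_0$, because $(X+1,Y+a)\in S$. Hence the flats with $Z(F)=Z$ have total size at least $t(t-1)^2G$. Now sum over the $t$ rich directions.
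\end{proof}

The average flat-size is therefore at least $t^2(t-1)^2/(4t^3+4)$, which exceeds $t/5$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allflats}]
Let $\gamma=1/300$ and $t=\lceil5r^{\gamma\log r/\log\log r}\rceil$. For large $r$ we have $\log\log t\le2\log\log r$, and so
$$\lambda\le\frac{(1+o(1))\log r}{\sqrt{150}}\le\frac{\log r}{12}.$$
Thus the matroid given by Theorem~\ref{construction} has rank at most $r-2$. Take its direct sum with an arbitrarily long line and with enough coloops to bring the rank to $r$. Average flat-size is additive over direct sums, so it remains at least $t/5$.
\end{proof}

To pass from all flats to the flats of a single rank, we add many more coloops.

\begin{proof}[Proof of Theorem~\ref{kflats}]
Let $r=\lfloor\sqrt{k/2}\rfloor$, let $M$ be a rank-$r$ matroid given by Theorem~\ref{allflats}, and let $M'=M\oplus U_{2k,2k}$. Each flat of $M'$ meets $E(M)$ in a flat of $M$, and each rank-$i$ flat of $M$ arises in this way from exactly $\binom{2k}{k-i}$ rank-$k$ flats of $M'$. For $0\le i\le r$,
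$$1\ge\binom{2k}{k-i}\Big/\binom{2k}{k}=\prod_{j=1}^i\left(1-\frac i{k+j}\right)\ge1-\frac{i^2}k\ge\frac12.$$
So the average size of a rank-$k$ flat of $M'$ is at least half the average flat-size of $M$. Since $\log r\sim\frac12\log k$, the theorem holds with $\gamma'=\gamma/5$.
\end{proof}

\appendix

\section{Counting divisors}\label{divisorproof}

Let $\vartheta(X;q)$ be the sum of $\log p$ over the primes $p\le X$ with $p\equiv1\pmod q$, and let $\varphi$ be Euler's function. We need the following case of a classical theorem; see~\cite[Section~11.3]{MV}.

\begin{sw}
There is an absolute constant $\eta>0$ such that, uniformly for $X\ge3$ and $1\le q\le(\log X)^2$,
$$\vartheta(X;q)=\frac X{\varphi(q)}+O\big(Xe^{-\eta\sqrt{\log X}}\big).$$
\end{sw}

\begin{proof}[Proof of Lemma~\ref{divisors}]
Let $X=x^{1/h}$ and $X'=(1-\frac1{2h})X$. For large $t$ we have
$$2\lambda\le\log X'\le\log X\le4\lambda,\qquad q\le\lambda^2,\qquad h\le\lambda.$$
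So the Siegel--Walfisz Theorem applies at both $X$ and $X'$, and gives
$$\vartheta(X;q)-\vartheta(X';q)=\frac X{2h\varphi(q)}+O\big(Xe^{-\eta\sqrt{2\lambda}}\big)\ge\frac X{3hq}.$$
Let $K$ be the number of primes in $(X',X]$ that are congruent to $1$ modulo $q$. Since $h\log X\le4\log t$ and $q\le2\log t$,
$$K\ge\frac X{3hq\log X}\ge\frac X{24(\log t)^2}\ge h.$$
The product of any $h$ distinct such primes divides $D_q$, and it lies in $(x/2,x]$ because $(1-\frac1{2h})^h\ge\frac12$. As $24h\le\log t$ for large $t$, the number of these products is
\[
\binom Kh\ge\left(\frac Kh\right)^h\ge\frac x{\big(24h(\log t)^2\big)^h}\ge x(\log t)^{-3h}. \qedhere
\]
\end{proof}

\section{A jointless Dowling geometry}\label{dowling}

Let $e_1,\ldots,e_4$ be the standard basis of $\bC^4$, and let $M$ be represented by the $48$ vectors $e_i-\zeta e_j$ with $i<j$ and $\zeta^8=1$. A non-zero linear functional $(a_1,\ldots,a_4)$ vanishes on $e_i-\zeta e_j$ exactly when $a_i=\zeta a_j$. Its kernel is therefore spanned by elements of $M$ if and only if its non-zero coordinates all have the same eighth power and it has zero, two, or three coordinates equal to $0$. These three cases give $8^3=512$ planes of size $6$, then $6\cdot8=48$ planes of size $9$, and $4$ planes of size $24$. The average plane-size of $M$ is thus $3600/564=300/47$.

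\end{document}
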